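\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ob}{\overline{\mathcal{O}}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Smooth subvarieties of affine Grassmannians\\ and of symplectic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}

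Let $G$ be a simple, simply-connected complex algebraic group with $N$
positive roots, and let $\cL_G=G((z))/G[[z]]$ be its affine Grassmannian.
An element $\lambda$ of the coroot lattice determines a Schubert variety
$X_\lambda$ and a $G[[z]]$-orbit $\cO_\lambda$, the latter of dimension
$$\ell(\lambda)=\sum_{\alpha\in\Phi^+}|\alpha(\lambda)|.$$
Although $\cL_G$ is homogeneous, it is hard to find anything smooth inside
it. In this paper we identify the cause, and derive from it sharp
constraints on \emph{all} smooth subvarieties of $\cL_G$, with no
assumption of invariance under a group.

Three earlier theorems exhibit the phenomenon. Billey and Mitchell
\cite{bm} proved that the smooth Schubert varieties are the closed parabolic
orbits, so that they are finite in number. Evens and Mirkovi\'c \cite{em}
proved that $\ob_\lambda$ is singular along its whole boundary; see also
\cite{mov}, and \cite{hr,bh,pz} for twisted groups. Fishel, Grojnowski and
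Teleman \cite{fgt} proved that $\cL_G$ is not an increasing union of complex
manifolds, even locally. They deduced this from a failure of the Hodge
decomposition, and remarked that they had no true geometric explanation for it.

By a \emph{submanifold} of $\cL_G$ we mean a locally closed complex analytic
submanifold of some Schubert variety. Our first result is:

\begin{theorem}\label{dimension}
Let $Y$ be a submanifold of $\cL_G$, and let $y\in Y\cap\cO_\mu$. If
$\cO_\mu\subset\ob_\lambda$, then
$$\dim_y\,(Y\cap\ob_\lambda)\leq\tfrac12\bigl(\ell(\lambda)+\ell(\mu)\bigr).$$
For every such pair $\lambda,\mu$ the bound is attained.
\end{theorem}

For the semi-infinite orbit through a dominant $\mu$, this is the dimension
estimate on which Mirkovi\'c and Vilonen base the geometric Satake
equivalence \cite{mv}. Thus that estimate is a consequence of smoothness
alone. The theorem of \cite{em} follows by taking for $Y$ an open subset of
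$\ob_\lambda$. The theorem of \cite{fgt} follows from the case $\mu=0$: if
$\lambda\neq0$, no submanifold contains a neighborhood of the basepoint in
$\ob_\lambda$. There is also a global consequence.

\begin{corollary}\label{global}
Let $Y$ be a closed irreducible subvariety of codimension $c$ in
$X_\lambda$. If $\dim Y>2c+2N$, then $Y$ is singular, and its singular locus
has codimension at most $2c+2N+1$ in $Y$. In particular, if $Y$ is smooth then
$$\dim Y\leq\tfrac23(\dim X_\lambda+N).$$
\end{corollary}

The finiteness theorem of \cite{bm} is the case $c=0$.

\bigskip

Theorem~\ref{dimension} is an instance of a general fact about symplectic
singularities in the sense of Beauville \cite{beauville}.

\begin{theorem}\label{symplectic}
Let $X$ be a variety with symplectic singularities, and let $Y\subset X$ be
a locally closed complex submanifold. Let $x\in Y$, and let $L_x$ be the
symplectic leaf through $x$. Then for every leaf $L$ whose closure contains $x$,
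$$\dim_x\,(Y\cap\overline L)\leq\tfrac12(\dim L+\dim L_x).$$
In particular, a submanifold through a zero-dimensional leaf has at most
half the dimension of $X$.
\end{theorem}

For a linear subspace of the nilpotent cone of $\mathfrak{sl}_n$ this is
Gerstenhaber's theorem \cite{gerst}: a space of nilpotent $n\times n$
matrices has dimension at most $\binom n2$. That theorem was extended to
semisimple Lie algebras by Meshulam and Radwan \cite{mr}, and to nilpotent
orbit closures by Panyushev and Yakimova \cite{py}. The proof in \cite{py}
degenerates the subspace to one that is stable under a Borel subgroup.
Theorem~\ref{symplectic} needs neither linearity nor a group action.

\bigskip

We can also say exactly which Schubert varieties fit locally inside
something smooth. For $\alpha\in\Phi^+$, let $Q_\alpha\subset\cL_G$ be the
two-dimensional Schubert variety of the root subgroup $SL_2(\alpha)$. It is
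a quadric cone, with vertex the basepoint $o$.

\begin{theorem}\label{embedding}
For an affine Schubert variety $X_\lambda$, these conditions are equivalent:
\begin{enumerate}
\item[a)] each point of $X_\lambda$ has a neighborhood in $X_\lambda$ that
lies in a submanifold of $\cL_G$;
\item[b)] $X_\lambda$ contains none of the cones $Q_\alpha$;
\item[c)] no positive root $\alpha$ satisfies $-\alpha^\vee\leq\lambda$ in
the Bruhat order;
\item[d)] the intersection of $X_\lambda$ with the big cell lies in the
semi-infinite orbit $U^-((z))\,o$.
\end{enumerate}
They imply $\dim X_\lambda\leq N$, and so hold for only finitely many $\lambda$.
\end{theorem}

For example, in type $G_2$ they hold exactly for the Schubert varieties of
dimension at most $3$, while the smooth ones have dimension at most $2$.

\bigskip

The next result singles out the minuscule closed parabolic orbits among all
smooth subvarieties. It resembles the Kobayashi--Ochiai characterization of
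projective space, except that the constant does not depend on the dimension
of $Y$. Let $H$ be the ample generator of $\mathrm{Pic}\,\cL_G$, and let
$h^\vee$ be the dual Coxeter number.

\begin{theorem}\label{adjunction}
Let $Y$ be a smooth irreducible locally closed subvariety of $\cL_G$, with
canonical bundle $K_Y$.
\begin{enumerate}
\item[a)] $K_Y\otimes H^{h^\vee}$ is generated by global sections.
\item[b)] Suppose $Y$ is closed and $\dim Y>0$. Then $K_Y\otimes H^{h^\vee}$
is trivial if and only if $Y$ is a $G((z))$-translate of the closed
parabolic orbit obtained by deleting a minuscule node from the affine Dynkin
diagram.
\end{enumerate}
\end{theorem}

The proof in \cite{fgt} rests on a computation of the cohomology of current
algebras, which is special to loop groups. Our obstruction is a differential
form, and it can be pulled back to other spaces. This extends their theorem
to every Kac--Moody group.

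\begin{theorem}\label{km}
Let $\cX=\mathcal G/\mathcal P$ be the flag variety of any generalized
Cartan matrix and any standard parabolic subgroup. If $\cX$ is infinite
dimensional, then it has a Schubert variety in which no neighborhood of the
basepoint lies in a submanifold of $\cX$. Hence $\cX$ is locally an inductive
limit of submanifolds if and only if it is finite dimensional.
\end{theorem}

These restrictions do not come from a shortage of smooth subvarieties.
Homologically there are as many as one could ask for.

\begin{proposition}\label{homology}
The group $H_*(\cL_G;\Z)$ is generated by the classes of smooth closed
subvarieties. In particular, such subvarieties exist in every dimension.
\end{proposition}

We leave two questions open. We do not know whether the constant $2/3$ in
Corollary~\ref{global} is the best possible, nor whether the varieties of
Theorem~\ref{embedding} always lie in smooth \emph{closed} subvarieties.

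\bigskip

\noindent{\it Outline of the proofs:} By a theorem of Kebekus and Schnell,
the symplectic form of $X$ restricts to a holomorphic form on any
submanifold $Y$, even at singular points of $X$. On the other hand its
inverse, the Poisson bivector, is holomorphic and drops rank on the small
leaves. Composing the two gives a holomorphic family of endomorphisms. If
$Y$ is too large, the eigenvalue $1$ occurs with high multiplicity at a
general point, and this is incompatible with low rank at $x$. That proves
Theorem~\ref{symplectic}. It applies to $\cL_G$ because $\ob_\lambda$ has
symplectic singularities near the basepoint \cite{kwwy}.

For Theorem~\ref{adjunction} we use the form on $Y$ to build a Gauss map to
a variety of Lagrangian subspaces of $\fg((z))$. The adjoint bundle is the
pullback of the spinor line bundle. Theorems~\ref{embedding} and \ref{km}
come from contracting the form with a vector field that vanishes at the
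basepoint.

\section{Notation}

All varieties are reduced and defined over $\C$. Our conventions for
Schubert varieties are those of \cite{bm}.

\bigskip

$\fg$, $\kappa$: the Lie algebra of $G$, and its Killing form

$T$, $U^\pm$: maximal torus, and the two opposite maximal unipotent subgroups

$\Phi^+$, $N$: the positive roots, and their number

$\tilde B$: the Iwahori subgroup $\{g\in G[[z]]:g(0)\in TU^-\}$

$o$, $z^\lambda$: the basepoint of $\cL_G$, and the loop defined by $\lambda$

$X_\lambda$, $\cO_\lambda$: the closure of the cell $\tilde Bz^\lambda o$,
and the orbit $G[[z]]z^\lambda o$

$\Omega$: the big cell $\{go:g\in G[z^{-1}],\ g(\infty)=1\}$, an open subset of $\cL_G$

$W_\lambda$: the affine variety $\ob_\lambda\cap\Omega$

$\tilde S$, $s_0$: the nodes of the affine Dynkin diagram, and the special node

$P_I$, $Y_I$: the parabolic subgroup of $G((z))$ attached to
$I\subsetneq\tilde S$, and its unique closed orbit in $\cL_G$

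\bigskip

\noindent{\it Lengths.} The Iwahori--Matsumoto formula (see \cite[\S3.1]{bm}) gives
\begin{equation}\label{length}
\dim X_\lambda\leq\ell(\lambda)\leq\dim X_\lambda+N.
\end{equation}

\noindent{\it Minuscule nodes.} These are the nodes $s\neq s_0$ that are
conjugate to $s_0$ under automorphisms of the affine diagram.

\bigskip

\noindent{\it Semi-infinite orbits.} Each orbit $U^\pm((z))z^\mu o$ is an
ind-affine space. Hence every finite dimensional subvariety of it lies in a
finite dimensional affine space that is locally closed in $\cL_G$.

\section{Symplectic singularities}

\subsection{Pulling back the symplectic form}

A normal variety $X$ has \emph{symplectic singularities} if its smooth locus
$X_{reg}$ carries a symplectic form $\omega$ that extends to a regular form
on a resolution. The Poisson bracket then extends to $X$. We write
$v_f=\{f,\cdot\}$, with signs chosen so that $\omega(v_f,\cdot)=df$. We need
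three known facts.

\begin{enumerate}
\item[(1)] $X$ has rational singularities \cite{beauville}.
\item[(2)] $X$ is a finite disjoint union of smooth locally closed
subvarieties $L$, the \emph{leaves}. The tangent spaces of $L$ are spanned
by the vectors $v_f$, and the bracket induces a symplectic form $\omega_L$
on $L$ \cite[Theorem 2.3]{kaledin}.
\item[(3)] Let $f:Y\to X$ be any holomorphic map of complex spaces with
rational singularities. Then holomorphic forms on $X_{reg}$ pull back to
holomorphic forms on $Y_{reg}$. The pullback is compatible with composition,
and agrees with the usual one on K\"ahler differentials
\cite[Theorem 1.11]{ks}.
\end{enumerate}

In (3) the image of $f$ may lie in the singular locus. So $f^*\omega$ is a
holomorphic $2$-form on $Y$ for every holomorphic map from a manifold $Y$.
The following compatibility is essentially contained in \cite{kaledin}. We
include a proof.

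\begin{lemma}\label{leaf}
The pullback of $\omega$ to a leaf $L$ is $\omega_L$.
\end{lemma}

\begin{proof}
Call this pullback $\sigma$. Let $f$ be a function defined near a point of
$L$, and let $\phi:X'\times\Delta\to X$ be the local flow of $v_f$. Here $X'$
is open in $X$, and $\Delta$ is a disc with coordinate $s$. The flow
preserves $X_{reg}$, $L$, $f$ and $\omega$. Therefore
$$\phi^*\omega=\omega+ds\wedge df$$
on $X'_{reg}\times\Delta$. Since $X'\times\Delta$ has rational
singularities, (3) allows us to restrict this identity to
$(L\cap X')\times\Delta$. We obtain $\phi^*\sigma=\sigma+ds\wedge df$ there.
The coefficient of $ds$ at $s=0$ gives $\sigma(v_f,\cdot)=df$ on $L$. As the
$v_f$ span the tangent spaces of $L$, we conclude that $\sigma=\omega_L$.
\end{proof}

\subsection{Proof of the Symplectic Theorem~\ref{symplectic}}

Embed a neighborhood of $x$ in a vector space $V$, with coordinates $x_i$.
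For $p\in X$ near $x$, the matrix $\{x_i,x_j\}(p)$ defines a linear map
$$\pi_p:V^*\longrightarrow V,\qquad df\longmapsto v_f(p).$$
It depends holomorphically on $p$, and its image is the tangent space to the
leaf through $p$. The pullback of $\omega$ to $Y$ is holomorphic. Since $Y$
is a submanifold of $V$, it extends to a holomorphic $2$-form $\eta$ on a
neighborhood of $x$ in $V$. Define
$$E_p:V\longrightarrow V,\qquad E_p(v)=\pi_p\bigl(\eta_p(v,\cdot)\bigr).$$

Let $Z$ be an irreducible component of the germ of $Y\cap\overline L$ at
$x$, and put $d=\dim Z$. A dense open subset $Z^\circ$ of $Z$ is smooth and
lies in a single leaf $L'$. We have $\dim L'\leq\dim L$, by semicontinuity
of the rank of $\pi_p$.

Let $p\in Z^\circ$. By functoriality and Lemma~\ref{leaf}, the forms $\eta$
and $\omega_{L'}$ agree on $T_pZ$. So the skew form $\omega_{L'}-\eta$ on
$T_pL'$ has an isotropic subspace of dimension $d$, and hence its radical
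has dimension at least $2d-\dim L'$. If $v$ lies in this radical, then
$$\omega_{L'}(E_pv,w)=\eta(v,w)=\omega_{L'}(v,w)\qquad
\mbox{for all }w\in T_pL'.$$
Since $E_pv\in T_pL'$, this forces $E_pv=v$.

Thus $1$ is a root of the characteristic polynomial of $E_p$, with
multiplicity at least $2d-\dim L$. Letting $p$ tend to $x$, we find that the
same is true of $E_x$. But $E_x$ factors through $\pi_x$, which has rank
$\dim L_x$. Hence $2d-\dim L\leq\dim L_x$. \qed

\section{The big cell}

\subsection{A formula for the symplectic form}

Give $\fg((z))$ the nondegenerate invariant symmetric form
$$(a,b)=\mathrm{Res}_{z=0}\,\kappa(a,b)\,dz.$$
Call a subspace \emph{Lagrangian} if it equals its own orthogonal. For
$p=go$ put
$$\Lambda_p=\Ad(g)\,\fg[[z]],\qquad C=z^{-1}\fg[z^{-1}].$$
These subspaces are Lagrangian. The tangent space $T_p\cL_G$ is
$\fg((z))/\Lambda_p$, the cotangent space is $\Lambda_p$, and the tangent
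space to the $G[[z]]$-orbit of $p$ is the image of $\Lambda_o=\fg[[z]]$.

If $p\in\Omega$, then $\fg((z))=C\oplus\Lambda_p$. So a tangent vector $v$
at $p$ has a unique representative $c(v)\in C$. In the coordinate $g$ on
$\Omega$ we have $c=dg\,g^{-1}$. Thus $c$ is a regular $C$-valued $1$-form
on each $W_\lambda$.

The Manin triple $(\fg((z)),\Lambda_o,C)$ defines a Poisson bracket
$$\{f,h\}=\sum_i(a_if)(c_ih)$$
on $\cL_G$. Here $a_i\in\Lambda_o$ and $c_i\in C$ are dual bases, acting as
vector fields. Kamnitzer, Webster, Weekes and Yacobi prove the following;
they credit the description of the leaves to Mirkovi\'c.

\begin{theorem}[{\cite[Theorems 2.5 and 2.7]{kwwy}}]\label{slices}
With this bracket $W_\lambda$ has symplectic singularities. Its leaves are
the varieties $\cO_\nu\cap\Omega$ with $\cO_\nu\subset\ob_\lambda$.
\end{theorem}

In particular, $\{o\}$ is a leaf.

\begin{lemma}\label{formula}
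Let $v,v'$ be tangent to a leaf $L$ at $p\in\Omega$, and let
$a'\in\Lambda_o$ represent $v'$. Then $\omega_L(v,v')=(c(v),a')$.
\end{lemma}

\begin{proof}
We may suppose $v=v_f(p)$. Decompose $df_p\in\Lambda_p$ as $c_0+a_0$, with
$c_0\in C$ and $a_0\in\Lambda_o$. Then $v$ is represented by
$\sum_i(a_i,df_p)c_i=c_0$, so $c(v)=c_0$. Hence
$\omega_L(v,v')=(df_p,a')=(c(v),a')$.
\end{proof}

\subsection{An obstruction to factoring through a manifold}

\begin{lemma}\label{obstruction}
Let $Z$ be an irreducible variety, $x\in Z$, and $\varphi:Z\to W_\lambda$ a
morphism with $\varphi(x)=o$. Let $\zeta$ be a vector field on $Z$ that
vanishes at $x$, and that $\varphi$ carries to the vector field of some
$\xi\in\fg$. Suppose the germ of $\varphi$ at $x$ factors through a complex
manifold. Then every holomorphic arc $\gamma$ in $Z$ with $\gamma(0)=x$ satisfies
$$\bigl(c((\varphi\circ\gamma)'(0)),\,\xi\bigr)=0.$$
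\end{lemma}

\begin{proof}
Pull $\omega$ back to the manifold, and from there to $Z$. The result is a
K\"ahler differential $\eta$ of degree $2$, defined near $x$. Consider the
K\"ahler $1$-form
$$\tau=\eta(\zeta,\cdot)+(\varphi^*c,\xi).$$
A dense Zariski open subset of $Z$ is smooth and maps into a single leaf
$L$. On that subset, Lemmas~\ref{leaf} and \ref{formula} give
$$\eta(\zeta,v)=\omega_L(\xi,d\varphi(v))=-\bigl(c(d\varphi(v)),\xi\bigr).$$
So $\tau$ vanishes there, and therefore pulls back to zero on a resolution
of $Z$. After a ramified change of parameter, $\gamma$ lifts to the
resolution. Hence $\gamma^*\tau=0$. Evaluating at $0$, where $\zeta$
vanishes, we obtain the lemma.
\end{proof}

\section{Proof of the Dimension Theorem~\ref{dimension}}

\subsection{The local estimate}

We may take $\lambda$ and $\mu$ dominant. Suppose first that $\mu=0$, so
that $y=o$. Near $o$, both $Y$ and $\ob_\lambda$ lie in $W_\nu$ for some
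large $\nu$. Theorems~\ref{symplectic} and \ref{slices} then give
$$\dim_o(Y\cap\ob_\lambda)\leq\ell(\lambda)/2.$$

In general, write $y=gz^\mu o$ with $g\in G[[z]]$, and let $\mu^*$ be the
dominant conjugate of $-\mu$. Translation by $z^{-\mu}g^{-1}$ carries $Y$ to
a submanifold through $o$, and carries $\ob_\lambda$ into
$\ob_{\lambda+\mu^*}$. Since $\ell(\lambda+\mu^*)=\ell(\lambda)+\ell(\mu)$,
the inequality follows from the case already treated.

By \cite[Theorem 3.2]{mv}, the intersection of $\ob_\lambda$ with
$U^+((z))z^\mu o$ has pure dimension $(\ell(\lambda)+\ell(\mu))/2$. It
contains $z^\mu o$, and it lies in a finite dimensional affine space $Y$
inside the semi-infinite orbit. This $Y$ attains the bound. \qed

\subsection{Closed subvarieties}

We now prove Corollary~\ref{global}. Put $D=\dim X_\lambda$ and $d=D-c$. Let
$X^{(j)}$ be the union of the cells of $X_\lambda$ of complex dimension at
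most $j$.

\begin{lemma}\label{skeleton}
If $c\leq j\leq D$, then $Y\cap X^{(j)}$ is nonempty, of dimension at least $j-c$.
\end{lemma}

\begin{proof}
We use descending induction on $j$, the case $j=D$ being clear. Suppose
$j>c$, and let $Z$ be a component of $Y\cap X^{(j)}$ of dimension at least
$j-c$. If $Z\subset X^{(j-1)}$ there is nothing to prove. Otherwise
$Z-X^{(j-1)}$ is closed in a disjoint union of cells, and so is an affine
open subset of the projective variety $Z$. As $\dim Z>0$, its complement is
nonempty and has codimension one in $Z$.
\end{proof}

Suppose $d>2c+2N$, and take $j=d-c-2N-1$. Then $c\leq j\leq D$. By
\eqref{length}, a point $y\in Y\cap X^{(j)}$ lies in an orbit $\cO_\mu$ with
$\ell(\mu)\leq j+N$, while $\ell(\lambda)\leq D+N$. If $Y$ were smooth at
$y$, Theorem~\ref{dimension} would give
$$2d\leq(D+N)+(j+N)=2d-1.$$
So $Y$ is singular along $Y\cap X^{(j)}$. By Lemma~\ref{skeleton}, this set
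is nonempty and has dimension at least $d-(2c+2N+1)$. Finally, if $Y$ is
smooth we must have $d\leq2(D-d)+2N$, which is the last assertion. \qed

\section{Proof of the Embedding Theorem~\ref{embedding}}

(a) $\Rightarrow$ (b). Suppose $Q_\alpha\subset X_\lambda$. By (a), the germ
at $o$ of the inclusion of $Q_\alpha\cap\Omega$ in a large $W_\nu$ factors
through a manifold. Let $e_{\pm\alpha}$ be root vectors. The vector field of
$\xi=e_{-\alpha}$ is tangent to $Q_\alpha$ and vanishes at $o$, and the arc
$\gamma(s)=\exp(sz^{-1}e_\alpha)\,o$ lies in $Q_\alpha$. But
$(z^{-1}e_\alpha,e_{-\alpha})\neq0$, contrary to Lemma~\ref{obstruction}.

\medskip

(b) $\Leftrightarrow$ (c). The cone $Q_\alpha$ is the closure of the orbit
of $z^{-\alpha^\vee}o$ under the group
$\tilde B_\alpha=\tilde B\cap SL_2(\alpha)((z))$. So $X_\lambda$ contains
the cone if and only if it contains that point.

\medskip

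(b) $\Rightarrow$ (d). Let $\hat T$ be the product of $T$ with the group of
loop rotations. The irreducible $\hat T$-stable curves through $o$ are the
closures of the root curves
$$\{\exp(sz^{-k}e_\beta)\,o:s\in\C\},$$
where $\beta$ is a root and $k\geq1$ \cite[\S12.1]{kumar}. The other fixed
point on such a curve is $z^{-k\beta^\vee}o$. If $\beta$ is positive, the
closure of the $\tilde B_\beta$-orbit of that point is the Schubert variety
of dimension $2k$ for $SL_2(\beta)$, and it contains $Q_\beta$. Hence, by
(b), every root curve in $X_\lambda$ through $o$ has $\beta$ negative.

Loop rotation contracts the affine variety $Z=X_\lambda\cap\Omega$ to $o$.
So the $\hat T$-weights of $\C[Z]$ span a pointed polyhedral cone. For an
extremal ray of this cone, the weight spaces off the ray span an ideal. That
ideal defines a subvariety of positive dimension, in which all orbits other
than $o$ are curves. Hence every extremal ray is spanned by the weight of
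the coordinate on a root curve in $Z$.

A regular dominant cocharacter of $T$ therefore has the same strict sign on
all extremal rays, and hence on all nonzero weights of $\C[Z]$. Taken in the
direction in which it contracts $U^-$, it contracts $Z$ to $o$. By the
Iwasawa decomposition, the set of points so attracted is $U^-((z))\,o$.

\medskip

(d) $\Rightarrow$ (a). By (d), $X_\lambda\cap\Omega$ lies in a finite
dimensional affine space in $\cL_G$. The $\tilde B$-translates of this open
subset cover $X_\lambda$, because the closure of every cell contains $o$.

\medskip

Finally, (a) and Theorem~\ref{dimension} give
$2\dim X_\lambda\leq\ell(\lambda)$. By \eqref{length} this implies
$\dim X_\lambda\leq N$. \qed

\section{Proof of the Adjunction Theorem~\ref{adjunction}}

Throughout this section $Y$ is smooth and irreducible, and $\cO_\lambda$ is
the orbit for which $Y^\circ=Y\cap\cO_\lambda$ is dense in $Y$.

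\subsection{The Gauss map}

For $y\in Y$, let $F_y\subset\fg((z))$ be the preimage of $T_yY$. Then
$$F_y^\perp\subset\Lambda_y\subset F_y,\qquad F_y/\Lambda_y=T_yY,\qquad
\Lambda_y/F_y^\perp=T_y^*Y.$$
For large $m$, these subspaces and all the $\Lambda_p$ with
$p\in\ob_\lambda$ lie between $z^m\Lambda_o$ and $z^{-m}\Lambda_o$. So we may
regard $F^\perp$, $\Lambda$ and $F$ as subbundles of the trivial bundle with fiber
$$V=z^{-m}\Lambda_o/z^m\Lambda_o.$$
This is a nondegenerate quadratic space of finite even dimension.

\begin{proposition}\label{gauss}
There is a Lagrangian subbundle $M$ of $Y\times V$ such that
$$M+\Lambda=F,\qquad M\cap\Lambda=F^\perp$$
at every point of $Y$.
\end{proposition}

\begin{proof}
Over $Y^\circ$ put $M_y=F_y^\perp+(\Lambda_o\cap F_y)$. It suffices to show
that, near any given point of $Y$, this family extends to a subbundle with
the stated properties. The definition is equivariant under $G[[z]]$, and
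every $G[[z]]$-orbit meets $\Omega$. So we may assume that the given point
lies in $\Omega$.

Let $\eta$ be the pullback of $\omega$ from $W_\lambda$ to $Y\cap\Omega$. It
is holomorphic, and algebraic on a dense open set, so it is regular. Define
a bundle map $b:TY\to\Lambda/F^\perp$ over $Y\cap\Omega$ by
$$(b(v),c(v'))=-\eta(v,v').$$
Then $v\mapsto c(v)+b(v)$ splits the projection $F/F^\perp\to TY$. Its image
is isotropic, because $C$ and $\Lambda_y$ are isotropic and $\eta$ is skew.
So the preimage of this image in $F$ is a Lagrangian subbundle with the
stated properties.

We check that it agrees with $M_y$ for $y\in Y^\circ\cap\Omega$. Every
$v\in T_yY$ has a representative $a\in\Lambda_o$, and these representatives
make up $\Lambda_o\cap F_y$. We have $a-c(v)\in\Lambda_y$, and
Lemma~\ref{formula} gives
$$(a-c(v),c(v'))=(a,c(v'))=\eta(v',v)=-\eta(v,v').$$
Hence $a\equiv c(v)+b(v)$ modulo $F_y^\perp$, as required.
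\end{proof}

\noindent{\bf Remark:} Drinfeld \cite{drinfeld} attaches Lagrangian
subalgebras to the points of a Poisson homogeneous space, and the
$\Lambda_p$ are an example. The new point here is that $M$ extends across
$Y-Y^\circ$.

\subsection{The canonical bundle}

Let $S$ be the irreducible module of the Clifford algebra of $V$. For an
isotropic subspace $E$, write $S^E$ for the subspace annihilated by $E$. We
use these standard facts (see \cite{chevalley}):
\begin{enumerate}
\item[(i)] $S^E$ is the irreducible Clifford module of $E^\perp/E$.
\item[(ii)] If $E$ is Lagrangian, then $S^E$ is a line that determines $E$.
Moreover $(S^E)^{\otimes2}\cong\det E$, as line bundles on the variety of
Lagrangians.
\item[(iii)] If $E,E'$ are complementary Lagrangians, then Clifford
multiplication gives an isomorphism $\det E'\otimes S^E\to S^{E'}$.
\end{enumerate}

On $\ob_\lambda$, the bundle $(\det\Lambda)^{-1}$ is the determinant bundle
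of the adjoint representation. This is $H^{2h^\vee}$, because that
representation has Dynkin index $2h^\vee$ \cite{knr}. The Picard group of a
Schubert variety is torsion-free, so (ii) gives
$S^\Lambda\cong H^{-h^\vee}$. This is the familiar Pfaffian line bundle.

By (i) we may apply (iii) to the complementary Lagrangians
$\Lambda/F^\perp$ and $M/F^\perp\cong TY$ in $F/F^\perp$. We obtain
\begin{equation}\label{spinor}
S^M\cong\det TY\otimes S^\Lambda\cong(K_Y\otimes H^{h^\vee})^{-1}.
\end{equation}
But $S^M$ is a subbundle of the trivial bundle $Y\times S$, so its dual is
globally generated. This proves Theorem~\ref{adjunction}(a).

\subsection{The extremal case}

Now assume that $Y$ is closed. Let $\fm=\bigcap_yF_y$. This is the set of
elements of $\fg((z))$ whose vector fields preserve the ideal of $Y$, so it
is a Lie subalgebra. Each element of $\fm$ gives a section of
$F/M\cong T^*Y$. Hence:
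\begin{equation}\label{inside}
\mbox{if }H^0(Y,T^*Y)=0,\mbox{ then }\fm\subset M_y\mbox{ for all }y.
\end{equation}

The groups $P_{\tilde S-\{s\}}$, with $s$ minuscule or $s=s_0$, represent the
$G((z))$-conjugacy classes of the groups $gG[[z]]g^{-1}$ with
$g\in G_{ad}((z))$. Suppose that $Y$ is the closed orbit of such a group. It
is a flag variety, so \eqref{inside} applies. The Lagrangian
$\Ad(g)\Lambda_o$ is contained in $\fm$, and therefore equals $M_y$ for all
$y$. By \eqref{spinor}, $K_Y\otimes H^{h^\vee}$ is trivial.

Conversely, suppose that this bundle is trivial and $\dim Y>0$. Then $S^M$
is a constant line in $S$, so $M_y$ is independent of $y$, and thus lies in
$\fm$. Since $Y$ is Fano, \eqref{inside} gives $M_y=\fm$. So $\fm$ is a
Lagrangian subalgebra, and it maps onto every tangent space of $Y$.

\begin{lemma}
We have $z\fm\subset\fm$.
\end{lemma}

\begin{proof}
The kernel of the action of $\fm$ on $Y$ is $\fk=\bigcap_y\Lambda_y$, which
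is stable under multiplication by $z$. The quotient $\fl=\fm/\fk$ is the Lie
algebra of a connected group of automorphisms of $Y$. This group is
transitive, and acts linearly in a pluri-anticanonical embedding. Its
radical has a fixed point by Borel's theorem, and hence acts trivially. So
$\fl$ is semisimple, and the isotropy algebra $(\fm\cap\Lambda_y)/\fk$ is
parabolic.

Consider the invariant symmetric form $(a,b)\mapsto(za,b)$ on $\fm$. It
descends to $\fl$, because $z\fk\subset\fm$ and $\fm$ is isotropic. It
vanishes on $\fm\cap\Lambda_y$, because $z\Lambda_y\subset\Lambda_y$. An
invariant form on a semisimple Lie algebra that vanishes on a Cartan
subalgebra is zero. Hence $z\fm\subset\fm^\perp=\fm$.
\end{proof}

Thus $\fm$ is a $\C[[z]]$-lattice in $\fg((z))$, closed under the bracket
and self-dual for $\kappa$. It follows that $\fg'=\fm/z\fm$ has
nondegenerate Killing form. Since $H^2(\fg',\fg')=0$, there is an
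isomorphism $\fm\cong\fg'[[z]]$ of Lie algebras over $\C[[z]]$. Inverting
$z$ shows that $\fg'\cong\fg$.

So $\fm$ is the image of $\Lambda_o$ under a $\C((z))$-linear automorphism
of $\fg((z))$. Diagram automorphisms preserve $\Lambda_o$, and hence
$\fm=\Ad(g)\Lambda_o$ with $g\in G_{ad}((z))$. The connected group
$gG[[z]]g^{-1}$ therefore preserves $Y$ and acts transitively on it. So $Y$
is a translate of some $Y_{\tilde S-\{s\}}$ with $s$ minuscule or $s=s_0$.
The last case gives a point, and is excluded. This proves
Theorem~\ref{adjunction}(b). \qed

\section{Proof of the Kac--Moody Theorem~\ref{km}}

We follow \cite{kumar}. Let $A=(a_{ij})$ be the generalized Cartan matrix.
Its Kac--Moody algebra is defined by the Serre relations. The negative part
$\fn$ is generated by elements $f_i$, subject only to the relations
$(\ad f_i)^{1-a_{ij}}f_j=0$ for $i\neq j$. Let $\hat\cU$ be the pro-unipotent
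group of the completion of $\fn$. Let $\cU\subset\hat\cU$ be the subgroup
generated by the real root groups; it is also a subgroup of $\mathcal G$. We
write $e$ for the basepoint of $\cX$.

Let $I$ be the set of nodes of the Levi factor of $\mathcal P$. Since $\cX$
is infinite dimensional, the diagram has a connected component $I_0$ that is
neither of finite type nor contained in $I$. We will map a neighborhood of
$e$ to an affine Grassmannian and apply Lemma~\ref{obstruction}.

\subsection{A polynomial representation}

\begin{lemma}\label{dominate}
There are a subset $J\subset I_0$ and an affine Cartan matrix
$A'=(a'_{ij})_{i,j\in J}$ such that $|a'_{ij}|\leq|a_{ij}|$ for all $i,j\in J$.
\end{lemma}

\begin{proof}
We are allowed to delete nodes and to weaken or delete edges. An edge with
$a_{ij}a_{ji}\geq4$ yields $A_1^{(1)}$ or $A_2^{(2)}$, and a cycle yields
$A_l^{(1)}$. Otherwise $I_0$ is a tree, with edges of multiplicity at most
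three. We use the assumption that it is not of finite type.

A triple edge has an adjacent edge, and yields $G_2^{(1)}$ or $D_4^{(3)}$.
Two double edges yield $C_l^{(1)}$, $A_{2l}^{(2)}$ or $D_{l+1}^{(2)}$. One
double edge and a branch node yield $B_l^{(1)}$ or $A_{2l-1}^{(2)}$. A path
with one double edge yields $F_4^{(1)}$ or $E_6^{(2)}$. A simply-laced tree
contains some $D_l^{(1)}$ or $E_l^{(1)}$.
\end{proof}

Let $\fn'$ be the negative part of the affine algebra of $A'$. The Serre
relations give a graded surjection
$$\theta:\fn\longrightarrow\fn',$$
which sends $f_i$ to $f_i$ for $i\in J$, and to $0$ otherwise. Such
surjections are studied by Marquis \cite{marquis}.

A positive imaginary root of $A'$ pairs to zero with the simple coroots of
$A'$, and hence nonpositively with all simple coroots of $A$. So it is not a
real root of $A$. Since $\theta$ is onto, it is an imaginary root of $A$.
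Consequently $\theta$ sends each real root vector either to a real root
vector or to zero.

By the loop realization \cite[Chapters 7 and 8]{kac}, $\fn'$ is a Lie
algebra over a polynomial ring $\C[u]$, free of some finite rank $n$. Here
$u=t^{-r}$, where $t$ is the loop variable and $r$ is the order of the
twist. A basis of root vectors turns the adjoint representation into a map
$$\rho:\fn'\longrightarrow\mathfrak{sl}_n[u].$$
Real root vectors go to nilpotent matrices. As they generate $\fn'$, all the
matrices are indeed traceless.

Let $h$ be a coroot of the degree zero part of the loop algebra. Then
$\ad\,h$ acts on $\fn'$ by a nonzero diagonal integer matrix $\xi$. The
element $uh$ lies in the root space $\fn'_{-\delta}$ for some positive
imaginary root $\delta$, and
\begin{equation}\label{uxi}
\rho(uh)=u\xi.
\end{equation}

Modulo any power of $u$, the representation $\rho\theta$ is finite
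dimensional and strictly lowers the principal grading. So it integrates to a
homomorphism of pro-algebraic groups $R:\hat\cU\to SL_n[[u]]$. Real root
vectors go to nilpotent polynomial matrices, and therefore
\begin{equation}\label{polynomial}
R(\cU)\subset SL_n[u].
\end{equation}

\subsection{A map to the affine Grassmannian}

{\it Coordinates.} The set $\Omega'=\cU e$ is open in $\cX$
\cite[Chapter 7]{kumar}. Let $\fn_P$ be the sum of the root spaces of $\fn$
that are not supported on $I$, and let $\hat\cU_P$ be its group. This group
is the kernel of the retraction of $\hat\cU$ onto its Levi part. The
retraction fixes or kills each real root group, so it maps $\cU$ into
$\cU\cap\mathcal P$. Hence every $p\in\Omega'$ has the form $g(p)e$, with
$g(p)\in\cU\cap\hat\cU_P$.

The element $g(p)$ is unique, and its coordinates are regular functions of
$p$. To see this, map $\cX$ to the projective space of the maximal
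integrable module whose highest weight is zero on $I$ and large on the other
nodes. Up to any prescribed degree, that module is free of rank one over the
enveloping algebra of $\fn_P$. So the coordinates of $g(p)$ up to that
degree can be read off from the image of $p$.

\bigskip

\noindent{\it Moving the root.} The root $\delta$ might be supported on $I$,
so we move it. Reflecting a positive imaginary root in a node that is
adjacent to its support, but not in it, enlarges the support. Hence
$\delta=w\beta$ for an element $w$ of the Weyl group and a positive
imaginary root $\beta$ with support $I_0$. Note that
$\fn_{-\beta}\subset\fn_P$.

Fix a node $i$. Each $g\in\hat\cU$ factors uniquely as $g'\exp(sf_i)$, where
$g'$ lies in the group of the root spaces other than $\C f_i$. Put
$\psi_i(g)=\dot s_ig'\dot s_i^{-1}$, where $\dot s_i$ lifts the simple
reflection. Then $\psi_i:\hat\cU\to\hat\cU$ is a morphism of schemes fixing
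$1$. It is equivariant for the torus, twisted by $s_i$. It preserves $\cU$,
by the corresponding factorization of $\cU$
\cite[\S\S5.2 and 6.2]{kumar}. Its differential at $1$ maps each imaginary
root space isomorphically onto its reflection.

Composing these maps along a word for $w$, we get a map $\psi$ whose
differential at $1$ sends $\fn_{-\beta}$ onto $\fn_{-\delta}$. Choose
$x\in\fn_{-\beta}$ with
\begin{equation}\label{choice}
\theta(d\psi(x))=uh.
\end{equation}

\noindent{\it The map.} Put $u=z^{-1}$, and let $\Omega$ be the big cell of
$\cL_{SL_n}$. By \eqref{polynomial} we can define
$$\varphi:\Omega'\longrightarrow\Omega,\qquad
\varphi(p)=R\bigl(\psi(g(p))\bigr)\,o.$$
Let $Z$ be a Schubert variety of $\cX$. The coefficients of
$R(\psi(g(p)))$ are regular functions on $Z\cap\Omega'$, and at each point
all but finitely many vanish. An irreducible complex variety is not a
countable union of proper closed subsets, so the degree in $u$ is bounded.
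Thus $\varphi$ restricts to a morphism from $Z\cap\Omega'$ to some $W_\lambda$.

Choose $\tilde h$ in the Cartan subalgebra of $A$ with
$\alpha_i(\tilde h)=\alpha_i(h)$ for all $i\in J$. Let $\zeta$ be the vector
field of $w^{-1}\tilde h$ on $\cX$. It is tangent to all Schubert varieties,
and it vanishes at $e$. Each step of the construction is equivariant, so
$\varphi$ carries $\zeta$ to the vector field of $\xi\in\mathfrak{sl}_n$.

\subsection{Conclusion}

Consider the conjugates of the $f_i$ under the group generated by the
$\exp(\C f_j)$. Their span is stable under each $\ad f_j$, so it is all of
$\fn$. Write $x=x_1+\dots+x_k$, where each $x_j$ is a multiple of such a
conjugate, and put
$$\gamma(s)=\exp(sx_1)\cdots\exp(sx_k)\,e.$$
This is a morphism from $\C$ to $Z\cap\Omega'$, for some Schubert variety
$Z$. Since $x\in\fn_P$, the derivative of $g(\gamma(s))$ at $0$ is $x$. By
\eqref{uxi} and \eqref{choice},
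$$\bigl(c((\varphi\circ\gamma)'(0)),\,\xi\bigr)=(z^{-1}\xi,\xi)
=2n\,\mathrm{tr}(\xi^2)>0.$$

Suppose a neighborhood of $e$ in $Z$ lay in a submanifold $Y$ of a larger
Schubert variety. As $\varphi$ is defined on $Y\cap\Omega'$, the germ of
$\varphi|_Z$ at $e$ would factor through $Y$. This contradicts
Lemma~\ref{obstruction}, and proves the first assertion of Theorem~\ref{km}.
The second follows because $\cX$ is homogeneous. \qed

\section{Smooth subvarieties and homology}

In this section we prove Proposition~\ref{homology}. The method is general
position, as in Hironaka's smoothing of cycles of small dimension
\cite{hironaka}.

Let $X_\mu$ be a Schubert variety of dimension $d\geq1$. Choose a Schubert
variety of dimension greater than $3d+N$ that contains it, and let $w$ be
the minimal length element of the affine Weyl group indexing the larger one.
Let $(t_1,\dots,t_n)$ be the concatenation of $d+1$ copies of a reduced word
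for $w$. Let $Z$ be the Bott--Samelson variety of this word, of dimension
$n$, and let $f:Z\to\cL_G$ be the natural map.

\begin{lemma}\label{rank}
There is an open set $Z^\circ\subset Z$, whose complement has codimension
greater than $d$, on which $df$ has rank at least $2d+1$.
\end{lemma}

\begin{proof}
A point of $Z$ is a gallery $(p_0,\dots,p_n)$ in $G((z))/\tilde B$. Here
$p_0$ is the basepoint, and $p_j$ lies on the line of type $t_j$ through
$p_{j-1}$. Let $\sigma_j$ index the cell containing $p_j$. Then $\sigma_j$
is the longer of $\sigma_{j-1}$ and $\sigma_{j-1}t_j$, except for one point
of the line, where it is the shorter. In that case call $j$ \emph{special}.

Let $Z^\circ$ be the set of galleries with at most $d$ special indices. Its
complement is closed, of codimension $d+1$. For a point of $Z^\circ$, some
copy of the word for $w$ contains no special index. At the end of that copy
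we have $\sigma_j\geq w$. From then on the length can decrease at most $d$
times, by one each time. So $\sigma_n$ has length greater than $2d+N$, and
the image of the point under $f$ lies in a cell of dimension greater than
$2d$. Since $f$ is $\tilde B$-equivariant, the image of $df$ contains the
tangent space to that cell.
\end{proof}

The class $[X_\mu]$ is the image under $f_*$ of the class of a
Bott--Samelson subvariety of $Z$. The ring $H^*(Z;\Z)$ is generated by
divisor classes, and each divisor class is a difference of very ample ones.
Hence $[X_\mu]$ is an integral combination of classes $f_*[Y]$, where $Y$ is
an intersection of general members of $n-d$ very ample linear systems. Such
a $Y$ is smooth and lies in $Z^\circ$. It remains to see that $f$ embeds it.

By Lemma~\ref{rank}, the fibers of $f|_{Z^\circ}$ and the kernels of its
differential have dimension at most $n-2d-1$. So the subschemes of length
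two in $Z^\circ$ that $f$ maps to a point form a family of dimension at most
$2n-2d-1$. Each of them imposes two independent conditions on each of the
$n-d$ linear systems, which makes $2n-2d$ conditions in all. Hence a general
$Y$ contains none of them, and $f|_Y$ is a closed embedding. \qed

\end{document}
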